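\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\title{The isomorphism problem for coloured Neretin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite directed graph with a permutation group at each vertex determines a group of almost automorphisms of a tree. Examples include the topological full groups of irreducible one-sided shifts of finite type and Lederle's coloured Neretin groups. By subdividing edges into paths, we bring such a graph to a normal form in which every nontrivial permutation group is prime. We show that the abstract group remembers the prime vertices, and remembers the rest of the graph exactly up to Morita equivalence. As the main result, we obtain a complete algebraic isomorphism invariant for coloured Neretin groups with arbitrary, possibly intransitive, local action. In particular, non-conjugate Young subgroups give non-isomorphic groups, and Neretin's group arises only from the full symmetric group.
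\end{abstract}
\maketitle

\section{Introduction}
\noindent
Neretin's group \cite{ner} of almost automorphisms of a regular tree was the first simple locally compact group known to have no lattice~\cite{bcgm}. Prescribing a local action $F$ in the manner of Burger and Mozes \cite{bm}, Lederle \cite{led} obtained the coloured Neretin groups $\mathcal N_F$, which are all compactly generated and virtually simple. She asked which properties distinguish groups of this kind from Neretin's group. We answer the question of when two of them are isomorphic.

The answer is known in the discrete case. Higman \cite{hig} and Pardo \cite{par} classified the Higman--Thompson groups, and Matsumoto and Matui \cite{mat,mm,mui} classified the topological full groups of irreducible one-sided shifts of finite type. In the non-discrete case, Caprace and De Medts \cite{cdm} studied the groups given by a single permutation group, and their local isomorphisms, under transitivity assumptions (cf.~\cite{gr}). An intransitive $F$ leads to a graph with several vertices, and both kinds of behaviour occur together. The edges moved by the local actions turn out to be rigid. The fixed edges form a reducible graph, which is determined only up to Morita equivalence. We separate the two parts by an analogue for permutation groups of Gallai's modular decomposition~\cite{gal} (cf.~\cite{cj} for direct products).

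The outcome is a classification theorem (Theorem~\ref{main}) for all irreducible graphs with prescribed local actions. In full generality, it is stated in terms of Morita equivalence of graphs. When certain determinants do not vanish, which is the case for every $\mathcal N_F$, we turn it into an algebraic criterion. The invariant is then a finitely presented commutative monoid with finitely many marked elements, finite groups and integers, all read off from the graph. We end by evaluating it for Young subgroups, for transitive groups and for Neretin's group itself.

\section{Preliminaries}

\subsection{Path spaces and graph monoids}
All graphs $E=(E^0,E^1,s,t)$ are finite and directed, and $A_E$ denotes the adjacency matrix. Let $\partial_vE$ be the set of paths that start at $v$ and are infinite or end in a sink. Put
\[
X_E:=\N\times\bigsqcup_{v\in E^0}\partial_vE .
\]
For $i\in\N$ and a finite path $\alpha$, the set $Z(\alpha):=\{i\}\times\alpha\,\partial_{t(\alpha)}E$ is a \emph{cone} of \emph{type} $t(\alpha)$ and \emph{length}~$|\alpha|$. We suppress $i$ from the notation. The \emph{children} of $Z(\alpha)$ are the cones $Z(\alpha e)$. The cones form a basis of compact open sets. For $t(\alpha)=t(\beta)$, the map $Z(\alpha)\to Z(\beta)$, $\alpha\xi\mapsto\beta\xi$, is a \emph{prefix exchange}. An \emph{$E$-map} is a homeomorphism between open subsets of $X_E$ that is locally a prefix exchange.

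The \emph{graph monoid} $M_E$ is the commutative monoid generated by $E^0$, with the relation $v=\sum_{s(e)=v}t(e)$ for each $v$ that is not a sink. Two partitions of a compact open set $U$ into cones have a common refinement, obtained by replacing cones with their children. Hence the sum of the types is a well-defined class $[U]\in M_E$. Each defining relation is realized by an $E$-map, so
\begin{equation}\label{class}
[U]=[V]\iff\text{there is an $E$-map from $U$ onto $V$.}
\end{equation}
In particular, every decomposition $[U]=x+y$ comes from a partition of~$U$.

We write $x\le y$ if $y=x+z$ for some $z$. An \emph{order ideal} is a submonoid $I$ that is closed downwards. An \emph{order unit} of $I$ is an element that generates $I$ as an order ideal. If $G\subseteq E$ is a subgraph containing all edges emitted by its vertices, then $M_G$ is an order ideal of $M_E$ by~\eqref{class}. Graph monoids are separative \cite{amp}: if $a+x=b+x$, $x\le na$ and $x\le nb$ for some $n$, then $a=b$. Writing $\Gr$ for the Grothendieck group, we conclude that
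\begin{equation}\label{sep}
\text{two order units of $I$ that agree in $\Gr(I)$ are equal.}
\end{equation}

\begin{definition}
A \emph{Morita equivalence} from $E$ to $E'$ is a homeomorphism $k\colon X_E\to X_{E'}$ that conjugates the $E$-maps onto the $E'$-maps. It \emph{induces} the isomorphism $M_E\to M_{E'}$, $[U]\mapsto[kU]$.
\end{definition}

A compact open set $U$ is \emph{full} if it meets every orbit of the $E$-maps. In this case a back-and-forth argument gives a homeomorphism $\N\times U\to X_E$ that is locally a prefix exchange (cf.~\cite{crs}). Therefore a homeomorphism $h$ between full compact open sets that conjugates $E$-maps onto $E'$-maps yields a Morita equivalence inducing $[U]\mapsto[hU]$.

We need the following theorem. The invariance of the determinant is due to Matsumoto and Matui. The realization of isomorphisms is due to Matsumoto, and rests on work of Franks and Huang.

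\begin{theorem}[{\cite{mm,mat,fra,hua}}]\label{mm}
Let $C$ and $C'$ be strongly connected graphs, each with more than one cycle. Then $M_C\setminus\{0\}$ is the group $\coker(1-A_C^t)$. An isomorphism $M_C\to M_{C'}$ is induced by a Morita equivalence if and only if $\det(1-A_C)=\det(1-A_{C'})$.
\end{theorem}

\subsection{Groups of decorated graphs}
\begin{definition}[cf.~\cite{led2}]
A \emph{decorated graph} $\E$ is a graph $E$ without sinks together with permutation groups $D_v\le\Sym(s^{-1}(v))$, $v\in E^0$, that preserve the targets of edges. It is \emph{irreducible} if every cycle has an exit and, from every vertex, paths of positive length lead to every cycle and to every $v$ with $D_v\ne1$.
\end{definition}

A choice of $g_\alpha\in D_{t(\alpha)}$ for every $i\in\N$ and every finite path $\alpha$ defines a homeomorphism
\[
e_1e_2e_3\ldots\longmapsto g_{s(e_1)}(e_1)\,g_{e_1}(e_2)\,g_{e_1e_2}(e_3)\ldots
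\]
of $X_E$. These homeomorphisms form a compact group $W$, which permutes the cones of each length and type. For any group $G$ of homeomorphisms, $G(U)$ denotes the subgroup of elements that are the identity outside~$U$.

An \emph{$\E$-map} is a homeomorphism between open subsets of $X_E$ that is locally an element of $W$ followed by a prefix exchange. Equivalently, it is locally of the form $\alpha\xi\mapsto\beta\,w(\xi)$ with $w\in W$. The $\E$-maps form a pseudogroup, and they preserve classes in~$M_E$.

For $0\neq u\in M_E$, choose a compact open set $Y$ with $[Y]=u$, and define
\[
N(\E,u):=\{\text{$\E$-maps from $Y$ onto $Y$}\}.
\]
By \eqref{class}, the choice of $Y$ is immaterial, and we take it to be a union of cones of length zero. Every element of $N(\E,u)$ is then an element of $W(Y)$ followed by an $E$-map. Thus $W(Y)$ has countable index in $N(\E,u)$.

\begin{example}\label{trees}
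Let $T$ be a locally finite tree without leaves. Let $G\le\operatorname{Aut}(T)$ be a closed subgroup with Tits' independence property and finitely many orbits of oriented edges. Following \cite{led}, let $\mathcal F(G)$ be the group of homeomorphisms of $\partial T$ that locally agree with elements of~$G$.

Let $E^0$ be a set of representatives of the oriented edges. The edges of $E$ emitted by $a\in E^0$ are the oriented edges $b$ that continue $a$ without backtracking, and $t(b)$ is the representative of $b$. Let $D_a$ be the group induced on them by the stabilizer $G_a$. Choose $g_b\in G$ taking $t(b)$ to $b$. A path $b_1b_2\ldots$ determines the ray with edges $g_{b_1}\cdots g_{b_n}t(b_n)$. This identifies $\partial_aE$ with the set of ends to which $a$ points, and $\xi\mapsto b\xi$ with~$g_b$. The group $G_a$ induces a closed subgroup of $W(\partial_aE)$. By independence, the two groups act in the same way on each level, so they coincide. Hence $\mathcal F(G)=N(\E,u)$, where $u$ is the sum of the representatives of an oriented edge and of its reverse.
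\end{example}

\begin{example}\label{coloured}
Let $F\le\Sym(\Omega)$ with $|\Omega|=d+1\ge3$. The Burger--Mozes group $U(F)$ acts on the $(d+1)$-regular tree and satisfies the above assumptions \cite{bm,led}. The \emph{coloured Neretin group} is $\mathcal N_F:=\mathcal F(U(F))$. Its decorated graph has one vertex $v_o$ for each $F$-orbit $o$. For a chosen $c\in o$, the edges emitted by $v_o$ are the points of $\Omega\setminus\{c\}$, and each of them ends at the vertex of its own orbit. We have $D_{v_o}=F_c$ and $u=2v_o$. This decorated graph is irreducible.

If there are $l$ orbits, then $\Gr(M_E)$ is given by the relations $2v_o=\sum_{o'}|o'|\,v_{o'}$, so
\begin{equation}\label{order}
|\Gr(M_E)|=2^{l-1}(d-1).
\end{equation}
Identifying two generators gives the same presentation with two orbits merged, and so halves the order. Hence the $v_o$ are pairwise distinct in~$M_E$.
\end{example}

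\section{Normal forms of decorated graphs}

\subsection{Prime permutation groups}
Let $G$ be a group of homeomorphisms of $X_E$ or of a finite set. A nonempty compact open set $U$ is a \emph{module} if every $g\in G$ with $gU\cap U\ne\emptyset$ satisfies $gU=U$ and agrees on $U$ with an element of $G(U)$. A subset of a module $U$ is a module for $G$ if and only if it is one for $G(U)$.

A partition $U=U_1\sqcup U_2$ into nonempty open sets is a \emph{splitting} if $G(U)=G(U_1)\times G(U_2)$. It restricts to a splitting of every compact open subset of $U$ that meets both parts. A module without a splitting is \emph{indecomposable}.

\begin{lemma}\label{nested}
An indecomposable module $U$ and a module $V$ are nested or disjoint.
\end{lemma}
\begin{proof}
Suppose that $U\cap V\neq\emptyset$ and $V\not\subseteq U$. Every $g\in G(U)$ fixes a point of $V$, so it agrees on $V$ with an element of $G(V)$. That element lies in $G(U\cap V)$. Hence $G(U)=G(U\cap V)\times G(U\setminus V)$, which forces $U\subseteq V$.
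\end{proof}

\begin{definition}
A permutation group on a finite set $\Delta$ is \emph{prime} if $\Delta$ is an indecomposable module with at least two points, and is the only such module. A decorated graph is \emph{refined} if each $D_v$ is trivial or prime. In the latter case, we call $v$ and the cones of type $v$ \emph{prime}.
\end{definition}
\noindent
A prime group has no fixed point, since a fixed point gives a splitting.

\begin{lemma}\label{refine}
By subdividing edges, one can turn any decorated graph into a refined one without changing $M_E$ or the groups $N(\E,u)$. Irreducibility is preserved.
\end{lemma}
\begin{proof}
Fix $v$ and put $D:=D_v$. Splitting repeatedly, we write $D$ as the direct product of the groups $D(U)$, where $U$ runs over the maximal indecomposable modules.

Let $U$ be any indecomposable module with $|U|\ge2$. Singletons are indecomposable modules, so by Lemma~\ref{nested} the maximal proper indecomposable submodules $U_1,\dots,U_m$ partition $U$. The group $D(U)$ permutes them through a group $P\le\Sym(m)$, and the stabilizer of $U_i$ induces $D(U_i)$ on $U_i$. Use elements of $D(U)$ to identify each $U_i$ with a chosen representative of its $P$-orbit. Then
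\begin{equation}\label{wreath}
D(U)=\big(D(U_1)\times\dots\times D(U_m)\big)\rtimes P .
\end{equation}
The group $P$ is prime. Indeed, a splitting for $P$ would split $U$. Moreover, if $S$ is an indecomposable module for $P$, then $\bigcup_{i\in S}U_i$ is a module for $D$. It is indecomposable because no splitting can divide any $U_i$. By maximality, $|S|=1$ or $|S|=m$.

We attach vertices to modules recursively. To a singleton $\{e\}$ we attach $t(e)$. To $U$ as above we attach a new vertex with group $P$, emitting $m$ edges. The $i$-th edge ends at the vertex attached to the representative of $U_i$. Finally, we give $v$ the trivial group and one edge to the vertex of each maximal indecomposable module. Do this for every~$v$.

The old edges now correspond bijectively to the paths of positive length between old vertices that pass only through new vertices. This identifies the old and new spaces $\partial_vE$ and the graph monoids. By \eqref{wreath}, it also identifies the groups $W(\partial_vE)$. Every new cone is a finite union of old ones, so the $\E$-maps are unchanged. Irreducibility is clearly preserved.
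\end{proof}

\subsection{The inert graph and the labels}
Let $\E$ be refined. Its \emph{inert graph} $E^\circ$ is obtained by deleting all edges emitted by prime vertices. The sinks of $E^\circ$ are the prime vertices. We call a point of $X_{E^\circ}$ that ends in $p$ a \emph{$p$-point}. If $\E$ is irreducible, then every cycle of $E^\circ$ has an exit, and these points are exactly the isolated ones.

The \emph{label} of a prime vertex $p$ is the abstract group $D_p$ together with the elements
\[
c_p(Q):=\sum_e t(e)\in M_{E^\circ},\qquad Q\le D_p .
\]
Here $e$ runs over representatives of those $D_p$-orbits in $s^{-1}(p)$ whose stabilizers are conjugate to $Q$. The monoid $M_E$ is the quotient of $M_{E^\circ}$ by the relations $p=\sum_{Q}|D_p:Q|\,c_p(Q)$, with one $Q$ from each conjugacy class.

To interpret the label, place disjoint copies of the sets $\partial_{t(e)}E^\circ$, $e\in s^{-1}(p)$, in $X_{E^\circ}$, and call their union $B_p$. We take the sets $B_p$ to be pairwise disjoint. The group $D_p$ acts on $B_p$ by permuting the copies. Then $c_p(Q)$ is the class of a compact open fundamental domain for the action of $N_{D_p}(Q)/Q$ on the points with stabilizer $Q$. Any two such domains are related piecewise by group elements, so they have the same class.

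\begin{definition}
Let $\E$ and $\E'$ be refined. An isomorphism $\phi\colon M_{E^\circ}\to M_{E'^\circ}$ \emph{carries the label} of $p$ to that of $p'$ if there is a group isomorphism $\theta\colon D_p\to D_{p'}$ with $\phi(c_p(Q))=c_{p'}(\theta Q)$ for all $Q$. It is \emph{admissible} if it restricts to a bijection $p\mapsto p'$ of the prime vertices and carries the label of each $p$ to that of $p'$. An admissible $\phi$ descends to an isomorphism $\bar\phi\colon M_E\to M_{E'}$.
\end{definition}

\begin{proposition}\label{realize}
If $\phi$ is admissible and is induced by a Morita equivalence $k$ from $E^\circ$ to $E'^\circ$, then $N(\E,u)\cong N(\E',\bar\phi(u))$ for all $u\ne0$.
\end{proposition}
\begin{proof}
By \eqref{class}, $k$ maps the $p$-points onto the $p'$-points. Take one $Q$ from each conjugacy class in $D_p$. The image under $k$ of a fundamental domain for $Q$ has the same class as a fundamental domain for $\theta Q$. Matching them by $E'^\circ$-maps and extending equivariantly, we obtain a $\theta$-equivariant homeomorphism $k_p\colon B_p\to B_{p'}$. It is $k$ followed by an $E'^\circ$-map.

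Cut each point of $X_E$ at its visits to prime vertices. It becomes a sequence of \emph{segments} $(x_0,x_1,\ldots)$. Here $x_0\in X_{E^\circ}$, and $x_{i+1}\in B_{p_i}$ if $x_i$ is a $p_i$-point. The sequence stops if a segment is an infinite path. Define the bijection
\[
H\colon X_E\longrightarrow X_{E'},\qquad H(x_0,x_1,x_2,\ldots):=(kx_0,k_{p_0}x_1,k_{p_1}x_2,\ldots).
\]
The sets obtained by fixing $x_0,\dots,x_{n-1}$ and letting $x_n$ range over a compact open set form a basis. Hence $H$ is a homeomorphism.

In these coordinates, $W$ consists of all maps
\[
(x_0,x_1,x_2,\ldots)\longmapsto(x_0,g_{x_0}x_1,g_{x_0x_1}x_2,\ldots),\qquad g_{x_0\ldots x_i}\in D_{p_i}.
\]
The $E$-maps are the homeomorphisms that are locally of the form
\[
(x_0,\dots,x_{m-1},x,z_1,z_2,\ldots)\longmapsto(y_0,\dots,y_{n-1},\gamma x,z_1,z_2,\ldots),
\]
with fixed $x_i$ and $y_j$ and an $E^\circ$-map $\gamma$. Both descriptions are preserved by $H$ and $H^{-1}$, so $H$ conjugates the $\E$-maps onto the $\E'$-maps. Evaluating on the sets $\{x_0\in A\}$, we see that it induces~$\bar\phi$.
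\end{proof}

\begin{definition}
A refined decorated graph is \emph{normal} if the identity of $M_{E^\circ}$ does not carry the label of any prime vertex to the label of another one.
\end{definition}

\begin{lemma}\label{merge}
By merging prime vertices, one can turn a refined irreducible decorated graph into a normal irreducible one without changing $M_E$ or the groups $N(\E,u)$. The only effect on $E^\circ$ is that some sinks are identified.
\end{lemma}
\begin{proof}
Suppose that $p\ne q$ have the same label. Replace the edges and the group at $q$ by copies of those at $p$. By Proposition~\ref{realize}, applied to the identity of $E^\circ$, this changes neither $M_E$ nor $N(\E,u)$. Since $[B_p]=[B_q]$, the sets $B_p$ and $B_q$ meet the same orbits in $X_{E^\circ}$. Hence the same sinks and cycles of $E^\circ$ are reached from $q$ as before, and irreducibility persists.

Now identify $p$ with $q$, and their edges with each other. The spaces $\partial_vE$ and the groups $W(\partial_vE)$ do not change. A new prefix exchange, between cones of former types $p$ and $q$, is an old one on each child. So the $\E$-maps do not change either. The number of prime vertices has dropped, and we repeat.
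\end{proof}

\section{Morita equivalences of reducible graphs}
\noindent
In this section, $G$ and $G'$ are graphs in which every cycle has an exit. We determine which isomorphisms $M_G\to M_{G'}$ come from Morita equivalences. This is a variant of the classification of reducible shifts of finite type by Huang and by Boyle and Huang \cite{hua,bh}. We need sinks and control of the induced map, so we give a direct proof.

A \emph{component} is a maximal strongly connected subgraph containing a cycle. It is \emph{cyclic} if it is a single cycle. For a component $C$, let $I_C$ be the order ideal generated by its vertices, and let $S_C\subseteq X_G$ be the set of infinite paths that eventually stay in $C$. If $C$ is cyclic, let $\rho_C\in M_G$ be the sum of $t(e)$ over the edges $e$ leaving $C$. We call $G$ \emph{nonsingular} if $\det(1-A_C)\ne0$ for every non-cyclic component~$C$.

\begin{definition}
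An isomorphism $\phi\colon M_G\to M_{G'}$ is \emph{compatible} if it restricts to a bijection of the sinks, and there is a bijection $C\mapsto C'$ of the components such that $\phi(I_C)=I_{C'}$ and, for each $C$, one of the following holds:
\begin{enumerate}
\item $C$ and $C'$ are cyclic, and $\phi(\rho_C)=\rho_{C'}$;
\item $C$ and $C'$ are non-cyclic, and $\det(1-A_C)=\det(1-A_{C'})$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{necessary}
An isomorphism induced by a Morita equivalence $k$ is compatible.
\end{lemma}
\begin{proof}
The sinks correspond to the orbits of isolated points. The orbit of a point of $S_C$ meets a cone exactly when the type of the cone leads to $C$. Hence the sets $S_C$ are the classes of non-isolated points with equal orbit closures. Thus $kS_C=S_{C'}$ for a bijection $C\mapsto C'$. By compactness, $[U]\in I_C$ if and only if the orbit closure of every point of $U$ contains $S_C$. So $\phi(I_C)=I_{C'}$. Also, $C$ is cyclic if and only if $S_C$ is a single orbit.

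If $C$ is non-cyclic, then $S_C$ with the restricted $G$-maps is a copy of $X_C$ with the $C$-maps. Theorem~\ref{mm} gives~(2).

If $C$ is cyclic and $x\in S_C$, the germs fixing $x$ form an infinite cyclic group. Its attracting generator $\gamma$ inserts one copy of the cycle. For a suitable cone $Z\ni x$, we have $[Z\setminus\gamma Z]=\rho_C$. Let $U\subseteq Z$ be any compact open neighbourhood of $x$ with $\gamma U\subseteq U$. The forward $\gamma$-orbit of each point of $Z\setminus\gamma Z$ meets $U\setminus\gamma U$ exactly once, so $[U\setminus\gamma U]=\rho_C$. This description is preserved by $k$, which gives~(1).
\end{proof}

\begin{proposition}\label{lift}
If $G$ is nonsingular, then every compatible isomorphism $\phi\colon M_G\to M_{G'}$ is induced by a Morita equivalence.
\end{proposition}
\begin{proof}
We use induction on the number of components. If there are none, then $X_G$ is discrete with one infinite orbit for each sink, and the claim is clear.

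Otherwise, choose a component $C$ to which no other component leads. Then $C'$ has the same property, since reachability is inclusion of the ideals. Let $G_0$ be the subgraph on the vertices that do not lead to $C$, and define $G'_0$ likewise. The order ideal $M_{G_0}$ is generated by the sinks and the other components. So $\phi$ restricts to a compatible isomorphism $M_{G_0}\to M_{G_0'}$, which is induced by a Morita equivalence $k_0$. From now on we identify $M_G$ with $M_{G'}$ through $\phi$, and put $J:=I_C\cap M_{G_0}$.

\emph{Step 1: frames.} Let $L$ be a strongly connected graph with adjacency matrix $A$. An \emph{$L$-frame} in $X_G$ consists of disjoint compact open sets $U_v$, $v\in L^0$, with classes $u_v\in I_C$, and $G$-maps $T_e$, $e\in L^1$, from $U_{t(e)}$ onto pairwise disjoint subsets of $U_{s(e)}$. Writing $T_{e_1\ldots e_n}:=T_{e_1}\cdots T_{e_n}$, we require:
\begin{enumerate}
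\item[(F1)] for each infinite path $e_1e_2\ldots$ in $L$, the set $\bigcap_nT_{e_1\ldots e_n}U_{t(e_n)}$ is a point, and these points make up $S_C\cap\bigcup_vU_v$;
\item[(F2)] every germ of a $G$-map between two such points is a germ of some $T_\alpha T_\beta^{-1}$.
\end{enumerate}
The \emph{remainders} $R_v:=U_v\setminus\bigcup_{s(e)=v}T_eU_{t(e)}$ miss $S_C$. Their classes $r_v$ lie in $J$, and $u=Au+r$. The sets $T_\alpha R_{t(\alpha)}$ partition $\bigcup_vU_v\setminus S_C$. Each $U_v$ contains cones of all types reachable from $C$. Hence each $u_v$ is an order unit of $I_C$, and $\sum_vr_v$ is an order unit of~$J$.

Suppose that $X_G$ and $X_{G'}$ have $L$-frames with $r=r'$. Choose homeomorphisms $R_v\to R'_v$, each composed of a $G$-map, $k_0$ and a $G'$-map. By (F1), they extend uniquely to homeomorphisms $h\colon U_v\to U_v'$ with $hT_e=T_e'h$. Extend $h$ by $k_0$ to a full compact open subset of $X_{G_0}$, chosen so that it and its image miss the frames. Then $h$ is a homeomorphism between full sets. It conjugates $G$-maps onto $G'$-maps: on $S_C$ by (F2), and elsewhere by construction. The induced isomorphism is the identity on $M_{G_0}$ and takes $u_v$ to $u'_v$. It therefore suffices to find frames such that
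\begin{equation}\label{goal}
r=r',\qquad u=u',\qquad\text{$M_{G_0}$ and the $u'_v$ generate $M_{G'}$.}
\end{equation}

We shall modify frames as follows. If $r=a+y$ with $a,y\in J^{L^0}$, delete from each $U_v$ a subset of $R_v$ of class $y_v$, and restrict the maps $T_e$. We call this \emph{removing $y$}. The result is a frame whose classes $\tilde r$ and $\tilde u$ satisfy $\tilde r=a+Ay$ and $\tilde u+y=u$. Removals preserve the last condition in~\eqref{goal}.

\emph{Step 2: the cyclic case.} Let $L$ be a single loop, and pick vertices $v$ of $C$ and $v'$ of $C'$. Take $U:=\partial_vG$, and let $T$ prefix the cycle. Do the same in $G'$. Then $r=\rho_C=\rho_{C'}=r'$, and the last condition in \eqref{goal} holds.

We have $I_C=\N v+J=\N v'+J$. The coefficient of $v$ in a class $[V]$ is well defined, being $|V\cap S_C|$, and likewise for $v'$. Hence $v'=v+y$ with $y\in J$. Since $y$ is at most a multiple of $r'$, it is a sum of elements that are at most $r'$. Remove them one after another from the second frame. This does not change $r'$, and yields $u'+y=v+y$. By \eqref{sep}, $u'=v=u$.

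\emph{Step 3: frames in the non-cyclic case.} Let $L:=C'$. In $X_{G'}$, take $U'_v:=\partial_vG'$ and $T'_e(\xi):=e\xi$. The presentation matrix of $\Gr(I_C)$ is block triangular, with the injective diagonal block $1-A_C^t$. This gives an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\Gr(J)\longrightarrow\Gr(I_C)\longrightarrow\coker(1-A_C^t)\longrightarrow0,
\end{equation}
and likewise for $C'$. Thus the two cokernels are identified. By Theorem~\ref{mm}, a Morita equivalence $X_{C'}\to X_C$ induces this identification. It transports the sets $\partial_vC'$ and the maps $\xi\mapsto e\xi$ to sets $\bar U_v\subseteq X_C\subseteq X_G$ and $C$-maps $\bar T_e$. Write each $\bar T_e$ as a finite union of prefix exchanges. The same prefix exchanges in $G$ define $G$-maps $T_e$, with disjoint images, on neighbourhoods of the sets $\bar U_{t(e)}$.

Give $X_G$ the ultrametric $2^{-n}$, where $n$ is the length of the common initial path, with distance $2$ between different cones of length zero. Prefix exchanges scale it by constants. The diameters of the sets $\bar T_\beta\bar U_{t(\beta)}$ tend to zero uniformly as $|\beta|\to\infty$. So there is $m$ such that each $\bar T_e$ is a single prefix exchange on each of these sets in its domain with $|\beta|\ge m$. For $|\beta|=m$, every $\bar T_\alpha$ then scales $\bar T_\beta\bar U_{t(\beta)}$ by a constant. This constant tends to zero as $|\alpha|\to\infty$, because the set has more than one point. Hence there is $n$ such that every $T_\alpha$ with $|\alpha|=n$ scales distances by at most $1/2$ near each point of $\bar U_{t(\alpha)}$.

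Let $V_v$ be the $\varepsilon$-neighbourhood of $\bar U_v$ in $X_G$. For small $\varepsilon$, each $T_\alpha$ with $|\alpha|\le n$ is defined on $V_{t(\alpha)}$ and is a prefix exchange on every $\varepsilon$-ball there. In particular, $T_\alpha V_{t(\alpha)}\subseteq V_{s(\alpha)}$ for $|\alpha|=n$. Put
\[
U_v:=\bigcup_{s(\alpha)=v,\ |\alpha|<n}T_\alpha V_{t(\alpha)} .
\]
For small $\varepsilon$, these sets are disjoint, $T_eU_{t(e)}\subseteq U_{s(e)}$ and $U_v\cap S_C=\bar U_v$. The contraction gives (F1). Condition (F2) holds in $X_C$. It also holds in $X_G$, since the germ of a prefix exchange is determined by the point, its image and the scaling factor, and $X_C$ has no isolated points. So we have a frame. By \eqref{exact}, $u_v-u'_v\in\Gr(J)$ for all $v$. Removals preserve this property.

\emph{Step 4: matching the frames.} Removing the whole remainder $j$ times replaces $r$ by $A^jr$. As $L$ is strongly connected and not a cycle, we can choose $j$ so that all diagonal entries of $A^j$ are at least $|L^0|$. The remainder then contains $|L^0|$ copies of $r$. For $0\le i<|L^0|$, turn the $i$-th copy into $A^ir$ by $i$ removals. Every coordinate of the remainder is now an order unit of $J$. Do the same for the second frame.

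The row sums of $A^j$ tend to infinity. Hence, if all coordinates of $z$ are order units of $J$, then $A^jz$ eventually dominates any given vector in $J^{L^0}$. So, by further removals from the first frame, we can arrange that $r\ge z:=r'$. Write $u-u'=y-y'$ in $\Gr(I_C)^{L^0}$ with $y,y'\in J^{L^0}$. Choose $j$ with $A^jz\ge y+y'+z$. Remove $z,Az,\dots,A^{j-1}z$ from both frames. Then remove $y$ from the first frame and $y'$ from the second.

Now $u=u'$ in $\Gr(I_C)^{L^0}$, and hence $r=(1-A)u=(1-A)u'=r'$ there. By \eqref{exact}, $r=r'$ in $\Gr(J)^{L^0}$. Both $r$ and $r'$ dominate $z$, so their coordinates are order units of $J$. Therefore \eqref{sep} yields~\eqref{goal}.
\end{proof}

\section{Classification theorem}
\noindent
It remains to recover the normal form from the abstract group. We use Rubin's theorem \cite{rub} in the following form. Suppose that two groups act faithfully on Cantor sets. Suppose also that, for every open $U$ and $x\in U$, the closure of the orbit of $x$ under the elements supported in $U$ is a neighbourhood of $x$. Then every isomorphism between the groups is conjugation by a homeomorphism.

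This applies to $N(\E,u)$ when $\E$ is irreducible. Indeed, every point lies in arbitrarily small cones whose type is on a cycle. Every nonempty open set contains cones of all such types, and disjoint cones of equal type can be swapped.

\begin{lemma}\label{cones}
If $\E$ is refined and irreducible, then the indecomposable modules of $W$ are exactly the prime cones.
\end{lemma}
\begin{proof}
Every cone is a module. Suppose that a cone of prime type $p$ has a splitting $V_1\sqcup V_2$. Each child is moved off itself by some $g$ supported in the cone. If the child met both parts, the $V_1$-component of $g$ would fix one of its points and move another one out of it, which is impossible in $W$. So each child lies in one part. This gives a splitting for $D_p$, a contradiction.

Conversely, an indecomposable module $U$ lies in one cone of length zero. It has more than one point, so there is a longest path $\alpha$ with $U\subseteq Z(\alpha)$. By Lemma~\ref{nested}, $U=\bigcup_{e\in S}Z(\alpha e)$ for a set $S$ of at least two edges. Then $S$ is an indecomposable module for $D_{t(\alpha)}$. Hence $t(\alpha)$ is prime and $U=Z(\alpha)$.
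\end{proof}

For a cone $Z$ of prime type $p$, let $\pi\colon Z\to B_p$ record the next segment, in the sense of the proof of Proposition~\ref{realize}. It collapses the maximal proper prime subcones to the isolated points, and is injective elsewhere. The group $W(Z)$ acts on $B_p$ as $D_p$.

Let $g\colon Z\to Z'$ be a homeomorphism between prime cones of types $p$ and $p'$, possibly for different decorated graphs, with $gW(Z)g^{-1}=W'(Z')$. By Lemma~\ref{cones}, it matches the prime subcones. Consequently,
\begin{equation}\label{descend}
\text{$g$ descends to a homeomorphism $\bar g\colon B_p\to B_{p'}$ with $\bar gD_p\bar g^{-1}=D_{p'}$.}
\end{equation}

\begin{lemma}\label{types}
Let $\E$ be normal and irreducible, and let $Z_1$ and $Z_2$ be cones of prime types $p$ and~$q$.
\begin{enumerate}
\item Let $A_1\subseteq B_p$ and $A_2\subseteq B_q$ be compact open. Suppose that an $\E$-map $g\colon\pi^{-1}A_1\to\pi^{-1}A_2$ descends to a homeomorphism $\bar g\colon A_1\to A_2$ that maps $r$-points to $r$-points for every prime vertex $r$. Then $\bar g$ is an $E^\circ$-map.
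\item If an $\E$-map $g\colon Z_1\to Z_2$ satisfies $gW(Z_1)g^{-1}=W(Z_2)$, then $p=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is nothing to prove at isolated points. A non-isolated point has a single preimage $x$, and the last segments of $x$ and $gx$ are infinite paths in $E^\circ$. Near $x$ we have $g(\alpha\xi)=\beta\,w(\xi)$, where $\alpha$ and $\beta$ end inside these segments. The element $w\in W$ does not change the first segment of $\xi$. So $\bar g$ is a prefix exchange near~$\pi x$.

(2) The map $g$ matches prime subcones, and conjugates the corresponding subgroups of $W$. It preserves the types of all but finitely many of them, since it is an $\E$-map. If it changes some type, we can replace $Z_1$ by a minimal prime subcone whose type changes. By \eqref{descend} and (1), there is then an $E^\circ$-map $B_p\to B_q$ conjugating $D_p$ onto $D_q$, with $p\neq q$. So $p$ and $q$ have the same label, contradicting normality.
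\end{proof}

By Lemmas \ref{refine} and \ref{merge}, the assumption of normality in the main result is no loss of generality.

\begin{theorem}\label{main}
Let $\E$ and $\E'$ be normal irreducible decorated graphs, and let $u\in M_E$ and $u'\in M_{E'}$ be nonzero. The following are equivalent:
\begin{enumerate}
\item the groups $N(\E,u)$ and $N(\E',u')$ are isomorphic;
\item there is an admissible isomorphism $\phi\colon M_{E^\circ}\to M_{E'^\circ}$ with $\bar\phi(u)=u'$ that is induced by a Morita equivalence.
\end{enumerate}
They imply the following condition, and are equivalent to it if $E^\circ$ is nonsingular:
\begin{enumerate}
\item[(3)] there is an admissible and compatible isomorphism $\phi\colon M_{E^\circ}\to M_{E'^\circ}$ with $\bar\phi(u)=u'$.
\end{enumerate}
The normal form of every coloured Neretin group has a nonsingular inert graph. Hence {\rm(3)} classifies the groups $\mathcal N_F$ for all permutation groups $F$ of degree at least three.
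\end{theorem}
\begin{proof}
Proposition~\ref{realize} gives (2)$\Rightarrow$(1). Lemma~\ref{necessary} and Proposition~\ref{lift} relate (2) and~(3).

Assume (1). By Rubin's theorem, the isomorphism is conjugation by a homeomorphism $h\colon Y\to Y'$. Every germ of an $\E$-map between distinct points of $Y$ is the germ of an involution in $N(\E,u)$, and every other germ is a product of two of these. So $h$ conjugates the $\E$-maps within $Y$ onto the $\E'$-maps within $Y'$. It induces an isomorphism $h_*\colon M_E\to M_{E'}$ with $h_*(u)=u'$.

The group $N(\E,u)$ is countable exactly when there are no prime vertices. In that case $E^\circ=E$ and $E'^\circ=E'$, so (2) follows. We assume from now on that there are prime vertices.

The intersection $hW(Y)h^{-1}\cap W'(Y')$ is closed and has countable index in both compact groups. By Baire's theorem, it is open in both. An open subgroup contains all elements supported in a set of sufficiently small diameter. Therefore
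\begin{equation}\label{small}
hW(U)h^{-1}=W'(hU)\qquad\text{for all sufficiently small compact open $U\subseteq Y$.}
\end{equation}
If $Z$ is a sufficiently small prime cone, then $hZ$ lies in a cone $Z'$ such that \eqref{small} holds for $h^{-1}Z'$ and its subsets. Hence $hZ$ is an indecomposable module for $W'(Z')$, and so for $W'$. By Lemma~\ref{cones}, it is a prime cone.

Two small cones of the same prime type $p$ are related by a prefix exchange. Applying Lemma~\ref{types}(2) to its conjugate by $h$, we see that their images have the same type $p'$. By irreducibility, every prime type occurs in every cone. By symmetry, $p\mapsto p'$ is a bijection.

Choose pairwise disjoint small cones $Z_p$, one of each prime type. By \eqref{descend}, the restrictions of $h$ to them descend to a homeomorphism
\[
\bar h\colon\bigsqcup_pB_p\longrightarrow\bigsqcup_{p}B_{p'} .
\]
It conjugates each $D_p$ onto $D_{p'}$, and maps $q$-points to $q'$-points. Let $\gamma$ be an $E^\circ$-map between compact open subsets of $B_p$ and $B_q$. Leaving all later segments unchanged, we lift it to an $E$-map between subsets of $Z_p$ and $Z_q$. The conjugate of the lift by $h$ is an $\E'$-map that descends to $\bar h\gamma\bar h^{-1}$. By Lemma~\ref{types}(1), $\bar h\gamma\bar h^{-1}$ is an $E'^\circ$-map. The same argument applies to~$\bar h^{-1}$.

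The domain and range of $\bar h$ are full, because every sink and every cycle of an inert graph is reached from a prime vertex. So $\bar h$ yields a Morita equivalence. The induced isomorphism $\phi$ is admissible, since $\bar h$ maps fundamental domains to fundamental domains. For compact open $A\subseteq B_p$, we have $h(\pi^{-1}A)=\pi^{-1}(\bar hA)$, and the classes of these sets generate $M_E$. Hence $\bar\phi=h_*$, which proves~(2).

Finally, consider the graph of Example~\ref{coloured}. In its normal form, the non-prime vertices are the $v_o$. The edges from $v_o$ to $v_{o'}$ are the points of $o'\setminus\{c\}$ fixed by $F_c$. So two of these vertices lead to each other in $E^\circ$ exactly when their stabilizers are conjugate. Suppose that $m$ orbits have stabilizers conjugate to $H$. Each of them contains $n:=|N_F(H):H|$ fixed points of $H$. The adjacency matrix $A$ on these $m$ vertices has $n-1$ on the diagonal and $n$ elsewhere, so
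\[
\det(1-A)=2^{m-1}(2-mn).
\]
This vanishes only for $mn=2$, in which case the vertices form a single cycle.
\end{proof}

The determinants cannot be left out of the invariant, even for non-discrete groups.

\begin{example}
Let $\E$ have a vertex $v$ with trivial group, emitting two loops and one edge to a vertex $p$. Let $p$ emit two edges to $v$, swapped by $D_p$. Let $\E'$ be its Cuntz splice at $v$: add vertices $a$ and $b$ with trivial groups, so that the relations of $M_{E'^\circ}$ are
\[
v=2v+p+a,\qquad a=v+a+b,\qquad b=a+b .
\]
In both inert monoids, every element is a multiple of $p$ or an order unit. By \eqref{sep}, the order units form a copy of $\Z$, in which $v=-1$ and adding $p$ means adding $1$. So there is an admissible isomorphism fixing $v$. However, the determinants are $-1$ and $1$. Hence $N(\E,v)\not\cong N(\E',v)$.
\end{example}

We now evaluate the invariant in three cases. Recall that a \emph{Young subgroup} is the product of the full symmetric groups on its orbits. These are the local actions for which Lederle studied lattices in~\cite{led}.

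\begin{corollary}
Let $F$ and $F'$ be permutation groups of degrees $d+1\geq3$ and $d'+1\ge3$.
\begin{enumerate}
\item If both are Young subgroups, then $\mathcal N_F\cong\mathcal N_{F'}$ if and only if they have the same orbit sizes, counted with multiplicity.
\item If both are transitive, then $\mathcal N_F\cong\mathcal N_{F'}$ if and only if their point stabilizers are isomorphic as permutation groups.
\item The group $\mathcal N_F$ is isomorphic to Neretin's group $\mathcal N_{\Sym(d'+1)}$ only if $d=d'$ and $F=\Sym(d+1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The ``if'' parts follow from Example~\ref{coloured}.

(1) Let $F$ have $a_n$ orbits of size $n$, and first suppose that it is intransitive. After merging identical vertices, an orbit $o$ of size $n\ge2$ contributes one prime vertex with group $\Sym(n)$. If $n\ge3$, it contributes a second one with group $\Sym(n-1)$. The only nonzero value of either label is $v_o$. The $v_o$ are distinct already in $M_E$, so this graph is normal. For $n\ge2$, exactly $a_n+a_{n+1}$ prime vertices have group $\Sym(n)$. These numbers determine $a_n$ for all $n\ge2$, and then \eqref{order} determines~$a_1$.

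If $F$ is transitive, there is a single prime vertex, with group $\Sym(d)$. By the above count, an intransitive Young subgroup can match this only if $d=2$. That case is excluded by~\eqref{order}.

(2) By \eqref{order}, $d=d'$. Let $D$ and $D'$ be the point stabilizers, acting on $d$ points. We may assume that both are nontrivial, since $\mathcal N_F$ is countable exactly when $D=1$. In the refined graph, merge the prime vertices whose permutation groups $D(U)$ are isomorphic. Then $M_{E^\circ}$ has the single relation $v=fv+\sigma$, where $f$ is the number of fixed points of $D$ and $\sigma$ is a sum of prime vertices.

Give formal sums of vertices a degree by $\deg v:=1$ and $\deg p:=|U|$. The two sides of the relation differ in degree by $d-1$. Every nonzero $c_p(Q)$ is given by a formal sum of degree at most $d/2$, because $D_p$ has no fixed point. Two such sums that are equal in $M_{E^\circ}$ are therefore identical. By \eqref{wreath}, the graph is normal.

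Take $\phi$ as in Theorem~\ref{main}(3). Compatibility gives $f=f'$. The automorphism $\bar\phi$ of $\Z/(d-1)$ fixes $u=2$, so
\[
2\deg c_p(Q)\equiv2\deg c_{p'}(\theta Q)\pmod{d-1}.
\]
For nonzero values, both sides lie in $[2,d]$, so they are equal. Summing over $Q$ with weights $|D_p:Q|$, we get $\deg p=\deg p'$.

The coefficient of $v$ in $x:=c_p(Q)$ is preserved as well. If $f=1$, it is the image of $x$ in the quotient $\N$ of $M_{E^\circ}$ by the prime vertices. If $f\ne1$, there is a unique homomorphism $\lambda\colon M_{E^\circ}\to\Q$ with $\lambda(q)=\deg q$ for all prime $q$. It satisfies $\lambda(v)=(d-f)/(1-f)\ne1$, and the coefficient is $(\lambda(x)-\deg x)/(\lambda(v)-1)$.

For $p$ of least degree, the values of the label are multiples of $v$. Comparing degrees and coefficients, we find $a\geq1$ with $\phi(av)=av'$. So $\phi(v)=v'$ in $\Gr(M_{E'^\circ})\otimes\Q$. Formal sums of equal degree that agree in this vector space are identical. Hence renaming $v\mapsto v'$ and $p\mapsto p'$ matches all formal labels, and it matches $fv+\sigma$ with $fv'+\sigma'$. By \eqref{wreath} and induction on the degree, $D\cong D'$.

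(3) For Neretin's group, $M_{E^\circ}$ is free on the single prime vertex $p$. The label takes the value $p$ on one conjugacy class and vanishes elsewhere. Suppose that $\mathcal N_F$ has the same invariant. Every vertex of its refined graph has a nonzero class in $\N p$. So each prime group in this graph is transitive, and its edges end at a vertex of class $p$. Looking at a smallest indecomposable module with more than one point, we find an orbit $o$ with $v_o=p$.

For $c\in o$, this equality says that $F_c$ has only one maximal indecomposable module in $\Omega\setminus\{c\}$. By \eqref{wreath}, $F_c$ is then transitive on this set, which lies in an orbit $o'$ with $v_{o'}=p$. Distinct orbits have distinct classes, so $o'=o$. Thus $F$ is transitive, and (2) applies.
\end{proof}

\end{document}
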